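\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Weak Sard and the optimal dissipation rate]{The optimal dissipation rate \\ without the Weak Sard property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

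\begin{abstract}
Let $\alpha\in(0,1)$ and $\gamma=\frac{1-\alpha}{1+\alpha}$. We determine how fast the dissipation of smooth passive scalars can vanish with the diffusivity $\kappa$, when the velocity is an autonomous, divergence-free field $u\in C^\alpha_c(\R^2,\R^2)$ without the weak Sard property. A nondecreasing rate $\rho(\kappa)$ is achievable if and only if $\int_0^1(\kappa^\gamma/\rho(\kappa))^{1/2}\,d\kappa/\kappa<\infty$. In particular, $\kappa^\gamma|\log\kappa|^p$ is achievable exactly when $p>2$. This gives the sharp quantitative form of a theorem of Pappalettera \cite{Pa26}.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,1)$ and an autonomous, divergence-free vector field $u\in C^\alpha_c(\R^2,\R^2)$. For $\theta_0\in L^2(\R^2)$, the equation
\begin{equation}\label{eq:AD}
\partial_t\theta^\kappa+u\cdot\nabla\theta^\kappa=\kappa\Delta\theta^\kappa,\qquad \theta^\kappa|_{t=0}=\theta_0,\qquad\kappa\in(0,1),
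\end{equation}
has exactly one solution in $C([0,1],L^2)\cap L^2([0,1],H^1)$, see \cite{BoCiCr24}. We study its dissipation
\[
\cD(\kappa,\theta_0):=\kappa\int_0^1\|\nabla\theta_t^\kappa\|_{L^2}^2\,dt .
\]
One speaks of \emph{anomalous dissipation} when $\cD(\kappa,\theta_0)\not\to0$ as $\kappa\downarrow0$ for some $\theta_0$. Many time-dependent examples are known \cite{DrElIyJe22,CoCrSo23,ElLi24,ArVi25}, and they exist for every concave non-Osgood modulus of continuity \cite{LiLuTa26}.

For autonomous planar fields the question is tied to the geometry of the Hamiltonian $H\in C^{1,\alpha}_c(\R^2)$, defined by $u=\nabla^\perp H=(-\partial_2H,\partial_1H)$. Let $S:=\{\nabla H=0\}$, and let $E^*$ be the union of those connected components of level sets of $H$ that have positive length. The field has the \emph{weak Sard property} if
\[
H_\sharp(\one_{S\cap E^*}\sL^2)\perp\sL^1 .
\]
Alberti, Bianchini and Crippa \cite{AlBiCr14} proved that this is equivalent to uniqueness of bounded solutions of the transport equation. It therefore excludes anomalous dissipation \cite{Ro24}. Johansson and Sorella \cite{JoSo24} constructed fields without this property that do dissipate anomalously. Bagnara, Boutros, De Lellis and Mayboroda \cite{BaBoDeMa26} then conjectured that failure of a closely related Sard property always produces an anomaly. Pappalettera \cite{Pa26} disproved the conjecture: for every $\alpha\in(0,1)$ there is a $C^\alpha_c$ field without the weak Sard property for which $\cD(\kappa,\theta_0)\to0$ for all $\theta_0\in L^2$.

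That statement is qualitative. It does not say how small the dissipation can be, or whether failure of the weak Sard property forces more than the dissipation $O(\kappa)$ of a smooth flow. We answer both questions. Throughout the paper
\[
\sigma:=\frac{\alpha}{1+\alpha}\in\Big(0,\frac12\Big),\qquad \gamma:=1-2\sigma=\frac{1-\alpha}{1+\alpha}.
\]

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and let $\rho:(0,1]\to(0,\infty)$ be nondecreasing. There exists an autonomous, divergence-free $u\in C_c^\alpha(\R^2,\R^2)$ without the weak Sard property, such that $\cD(\kappa,\theta_0)=O(\rho(\kappa))$ as $\kappa\downarrow0$ for every $\theta_0\in C_c^\infty(\R^2)$, if and only if
\begin{equation}\label{eq:test}
\int_0^1\Big(\frac{\kappa^\gamma}{\rho(\kappa)}\Big)^{1/2}\frac{d\kappa}{\kappa}<\infty .
\end{equation}
\end{theorem}

Thus the rate $\kappa^\gamma|\log\kappa|^p$ is achievable for $p>2$ and not for $p=2$. We prove both implications in a stronger form. The first contains the main theorem of \cite{Pa26}.

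\begin{theorem}\label{thm:upper}
Assume \eqref{eq:test}. There are a divergence-free $u\in C_c^\alpha(\R^2,\R^2)$ without the weak Sard property, a flow $\Phi$ of measure-preserving homeomorphisms of $\R^2$, and a constant $C$ such that, for $\theta_0\in C_c^\infty$ and $\kappa\in(0,1)$,
\[
\cD(\kappa,\theta_0)+\sup_{t\in[0,1]}\|\theta^\kappa_t-\theta_0\circ\Phi(-t,\cdot)\|_{L^2}^2\le C\rho(\kappa)\big(\|\nabla\theta_0\|_{L^2}^2+\|\nabla\theta_0\|_{L^\infty}^2\big).
\]
Moreover, $\cD(\kappa,\theta_0)\to0$ for every $\theta_0\in L^2$.
\end{theorem}

The second shows that a weakened version of the conjecture of \cite{BaBoDeMa26} is true.

\begin{theorem}\label{thm:lower}
Let $u\in C_c^\alpha(\R^2,\R^2)$ be divergence-free and without the weak Sard property. Then there is $\theta_0\in C_c^\infty$ such that $(\kappa^\gamma/\cD(\kappa,\theta_0))^{1/2}$ tends to zero as $\kappa\downarrow0$ and is integrable near zero with respect to $d\kappa/\kappa$.
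\end{theorem}

\subsection{Idea of the proof}
For Theorem \ref{thm:upper} we use the framework of \cite{Pa26}. The Hamiltonian is the second component of $\Psi^{-1}$, where $\Psi$ is an area-preserving parametrization of an annulus, modified at ever smaller scales by quarter turns. The velocity is $\partial_1\Psi$, and $\partial_2\Psi$ controls the gradient of the scalar.

The following heuristic explains \eqref{eq:test}. At diffusivity $\kappa$, only oscillations of $H$ larger than $\kappa$ matter. H\"older continuity lets a flux $\kappa$ pass through a channel of width $\kappa^{1-\sigma}$ at speed $\kappa^\sigma$. If such channels take a fraction $e$ of the area, the remaining fluid can be slowed to speed $e\kappa^\sigma$. This costs a dissipation $\kappa(e\kappa^\sigma)^{-2}=\kappa^\gamma e^{-2}$. A critical set of positive measure survives when the fractions used at dyadic scales are summable.

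To achieve this without loss, $\partial_2\Psi$ must not become larger inside the channels. Thin transition layers of a quarter turn violate this requirement. We therefore give the layers a fixed thickness and keep refining them, and we create the thin channels by a separate lamination. The resulting rectangles have no common shape, so we control them through two sums that contract at each step.

For Theorem \ref{thm:lower} we suppose that the dissipation is too small along a sequence. We first show that the limiting scalar does not move on $S$. We then show that, as a consequence, no mass passes through $S$. This contradicts the superposition principle.

\subsection{Organization of the paper}
Section \ref{sec:param} describes one refinement of the parametrization, and Section \ref{sec:ham} iterates it. Section \ref{sec:diss} bounds the dissipation, and Section \ref{sec:sard} completes the proof of Theorem \ref{thm:upper}. Section \ref{sec:lower}, which is independent of the construction, proves Theorem \ref{thm:lower} and then Theorem \ref{thm:main}.

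\section{Refining the parametrization of the annulus}\label{sec:param}

\subsection{Charts and cells}
Let $\TT:=\R/\mathbb Z$, $I:=(1,2)$, and
\[
\Psi_0(z_1,z_2):=\sqrt{z_2/\pi}\,(\cos2\pi z_1,\sin2\pi z_1),\qquad \cA:=\Psi_0(\TT\times I).
\]
Fix a radial $H_0\in C_c^\infty(\R^2)$ equal to $\pi|x|^2$ near $\bar\cA$. A \emph{chart} is a map $\Psi=\Psi_0\circ\beta$, where $\beta$ is a smooth area-preserving diffeomorphism of $\TT\times I$ equal to the identity outside a compact set. Its Hamiltonian $H_\Psi\in C_c^\infty(\R^2)$ equals $\pi_2\circ\Psi^{-1}$ on $\cA$ and $H_0$ elsewhere, where $\pi_2(z):=z_2$. Since $\det(\partial_2\Psi,\partial_1\Psi)=1$, we have
\begin{equation}\label{eq:vel}
(\nabla^\perp H_\Psi)\circ\Psi=\partial_1\Psi .
\end{equation}

Rectangles are open, with sides parallel to the axes, and partitions are understood up to null sets. Let $Q:=(-\frac12,\frac12)^2$. For a rectangle $R\subset\TT\times I$, let $A_R:Q\to R$ be the affine bijection with positive diagonal differential, and put $\Psi_R:=\Psi\circ A_R$.

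\begin{definition}
A \emph{cell} of $\Psi$ is a pair $C=(R,d)$, where $R$ is a rectangle and $|D\Psi_R|,|D^2\Psi_R|\le d$ on $Q$. If $R$ has width $\tau$ and height $h$, we set $|C|:=\tau h$ and
\[
K:=\frac{d^2}{\tau h},\qquad Z:=\frac{d}{\tau h^\sigma},\qquad r:=\frac{\tau h}{d},\qquad W(C):=|C|K^{2/3},\qquad Y(C):=|C|Z=dh^{1-\sigma}.
\]
\end{definition}

Here $K\ge1$ measures distortion, and $Z$ compares the speed bound $d/\tau$ with $h^\sigma$. The determinant of $D\Psi_R$ is the constant $-\tau h$. Hence $F:=\Psi_R^{-1}$ satisfies $DF=-(\tau h)^{-1}(\operatorname{adj}D\Psi_R)\circ F$, and so
\begin{equation}\label{eq:F}
|DF|\lesssim r^{-1},\qquad|D^2F|\lesssim r^{-2}.
\end{equation}

\begin{definition}
Let $M\ge1$ and $\eps\in(0,\frac14)$. An \emph{$(M,\eps)$-refinement} of a cell $C=(R,d)$ of $\Psi$ consists of a chart $\Psi'$, equal to $\Psi$ outside a compact subset of $R$, and finitely many disjoint cells $C_i=(R_i,d_i)$ of $\Psi'$ contained in $R$, such that
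\begin{itemize}
\item[(R1)] $|R\setminus\bigcup_iR_i|\le M\eps|R|$;
\item[(R2)] $\tau_i\ge\tau/M$, $h_i\ge h/M$ and $d/M\le d_i\le Md$;
\item[(R3)] $|\partial_2\Psi'|\le Md/h$ on $R$;
\item[(R4)] $|D^2(H_{\Psi'}-H_\Psi)|\le Mh(\eps r)^{-2}$ on $\R^2$.
\end{itemize}
\end{definition}

No constant in this section depends on $\eps$, on the chart or on the cell. We use two observations repeatedly. First, by (R2), if each $C_i$ is given an $(M',\eps)$-refinement, the result is an $(M'',\eps)$-refinement of $C$, with $M''$ depending only on $M$ and $M'$. Second, suppose that $\Psi'_R=\Psi_R\circ L$ for a compactly supported area-preserving diffeomorphism $L$ of $Q$. Then $H_{\Psi'}-H_\Psi=h(\pi_2\circ L^{-1}-\pi_2)\circ F$ on $\Psi(R)$. By \eqref{eq:F}, conditions (R3) and (R4) follow from
\begin{equation}\label{eq:L}
|\partial_2L|\lesssim1,\qquad |DL^{-1}|+|D^2L^{-1}|\lesssim\eps^{-2}.
\end{equation}

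\subsection{Lamination}
Localized laminates with a determinant constraint are a standard tool of convex integration \cite{MuSv99}. We need a version with thin vertical channels.

\begin{lemma}\label{lem:lam}
Let $A\ge1$, $\eta^{-1}\in\NN$, and let $c\in C^\infty([-\frac12,\frac12])$ satisfy $\|c\|_{C^1}\le A$. Let $R$ be a rectangle of height $h$, and put $w(x,y):=\partial_1\Psi_R(x,y)+c(x)\partial_2\Psi_R(x,y)$. Suppose that
\[
|D\Psi_R|+\eta|D^2\Psi_R|+\eta^{-1}|w|+|Dw|\le Ad\quad\text{on }Q.
\]
Then for every $\eps$ the cell $(R,Ad/\eta)$ has an $(M,\eps)$-refinement, with $M=M(A,\eta)$, such that
\[
\sum_iY(C_i)\lesssim_A\eta^\gamma dh^{1-\sigma},\qquad\sum_iW(C_i)\lesssim_A|R|\Big(\frac{\eta d^2}{|R|}\Big)^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $B$ be a large integer depending only on $A$. If $8B\eta\ge1$, the cell itself has the required properties. Assume therefore that $8B\eta<1$.

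\emph{Step 1}. Divide $[-\frac12,\frac12]$ into intervals of length $\eta$. On each of them solve $g_0''=c$ with zero boundary values. Then $|g_0'|\le A\eta$, and $|g_0|$ is at most $A\eta$ times the distance to the endpoints. Multiply $g_0$ by a cutoff at scale $\eps\eta$, which vanishes near the endpoints and equals $1$ at distance at least $\eps\eta/2$ from them. We obtain a smooth function $g$ with
\[
|g|\lesssim A\eta^2,\qquad|g'|\lesssim A\eta,\qquad|g''|\lesssim A\eps^{-1},\qquad|g'''|\lesssim A\eps^{-2}\eta^{-1}.
\]
It satisfies $g''=c$ on the concentric intervals of length $(1-\eps)\eta$, which we call \emph{regular}. Choose $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ at distance at least $B\eta$ from the endpoints, with $|\zeta^{(j)}|\lesssim(B\eta)^{-j}$ for $j\le3$. Set
\[
P_1(x,\xi):=(x,\xi-g'(x)\zeta(\xi)),\qquad P_2(x,\xi):=(x-g(x)\zeta'(\xi),\xi).
\]
Both maps have Jacobian $1-g'\zeta'$, which lies in $[\frac12,\frac32]$ if $B$ is large. Each is the identity near $\partial Q$, fixes one variable and is increasing in the other. Hence $L:=P_2\circ P_1^{-1}$ is a compactly supported area-preserving diffeomorphism of $Q$.

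We have $\partial_2L=(-g\zeta'',1)/(1-g'\zeta')$, evaluated at $P_1^{-1}$, and this is bounded. Moreover,
\[
|DP_2^{-1}|\lesssim_A1,\qquad |D^2P_2^{-1}|\lesssim_A(\eps\eta)^{-1},\qquad|DP_1|\lesssim_A\eps^{-1},\qquad|D^2P_1|\lesssim_A\eps^{-2}\eta^{-1}.
\]
This gives \eqref{eq:L}, with constants depending on $A$ and $\eta$.

\emph{Step 2}. Put $\Psi'_R:=\Psi_R\circ L$. Over a regular interval, $|DL|\lesssim_A1$ and $|D^2L|\lesssim_A\eta^{-1}$. Therefore $|D\Psi_R'|\lesssim_Ad$ and $|D^2\Psi'_R|\lesssim_Ad/\eta$ there.

Partition the part of each regular column where $|y|>\frac12-2B\eta$ into rectangles of size $(1-\eps)\eta\times\eta$. These give $O_A(\eta^{-1})$ cells with $d_i\simeq_A\eta d$. They contribute $O_A(\eta^{1-\sigma}dh^{1-\sigma})$ to the first sum and $O_A(\eta|R|(d^2/|R|)^{2/3})$ to the second.

In the rest of the regular columns $L(x,y)=(x,y+g'(x))$, so $\partial_1\Psi'_R=w\circ L$. Thus $|\partial_1\Psi'_R|\lesssim_A\eta d$ and $|D\partial_1\Psi'_R|\lesssim_Ad$. Consequently, rectangles of size $(1-\eps)\eta\times\eta^2$ give cells with $d_i\simeq_A\eta^2d$ and $K_i\simeq_A\eta d^2/|R|$. There are at most $\eta^{-3}$ of them, and $\eta^{-3}\eta^2\eta^{2(1-\sigma)}=\eta^\gamma$. Both estimates follow. Conditions (R1) and (R2) are clear.
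\end{proof}

\begin{lemma}\label{lem:dist}
For every $\vartheta>0$ there is $M$ such that every cell $C$ has, for every $\eps$, an $(M,\eps)$-refinement with $\sum_iW(C_i)\le\vartheta W(C)+M|C|$.
\end{lemma}

\begin{proof}
Let $\eta^{-1}$ be a large integer. If $K\le\eta^{-2}$, we do nothing. Otherwise, partition $R$ into rectangles $R'$ of relative size $\eta^3\times\eta^2$. Let $p,q$ be the values of $\partial_1\Psi_R,\partial_2\Psi_R$ at the center of $A_R^{-1}(R')$. On this set $D\Psi_R$ varies by $O(\eta^2d)$. Also, $|\det(p,q)|=d^2/K\le\eta^2d^2$.

If $|q|\le\eta d$, then $R'$ is a cell with constant $d'\simeq\eta^3d$ and distortion $O(\eta K)$.

If $|q|>\eta d$, set $c_0:=-p\cdot q/|q|^2$. Then $|c_0|\le\eta^{-1}$ and $|p+c_0q|=|\det(p,q)|/|q|\le\eta d$. With the constant $c:=\eta c_0\in[-1,1]$ we get
\[
|D\Psi_{R'}|\lesssim\eta^2d,\qquad|D^2\Psi_{R'}|\lesssim\eta^4d,\qquad|\partial_1\Psi_{R'}+c\,\partial_2\Psi_{R'}|\lesssim\eta^4d .
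\]
Apply Lemma \ref{lem:lam} to $R'$, with $(\eta^2,\eta^2d)$ in place of $(\eta,d)$ and with an absolute constant $A$. The resulting cells have total weight $W$ at most a constant times $|R'|(\eta^6d^2/|R'|)^{2/3}=|R'|(\eta K)^{2/3}$.

Summing over $R'$ gives $\sum_iW(C_i)\lesssim\eta^{2/3}W(C)$, and it remains to take $\eta$ small.
\end{proof}

\subsection{Quarter turns}
Let $J$ be the anticlockwise rotation by $90^\circ$. The map $T$ below is a variant of the quarter turn in \cite[Section 2.2]{Pa26}; see also \cite{ElZl19}.

\begin{lemma}\label{lem:turn}
There is an absolute constant $C_\star$ with the following property. For every $\vartheta>0$ there is $M$ such that every cell $C$ has, for every $\eps$, an $(M,\eps)$-refinement with
\[
h_i\le h/2,\qquad\sum_iY(C_i)\le\vartheta Y(C),\qquad\sum_iW(C_i)\le C_\star W(C).
\]
\end{lemma}

\begin{proof}
\emph{Step 1}. Let $\delta^{-1}\ge16$ be an even integer. Round each corner of $\partial Q$, within distance $\delta$ of the corner, by a rescaled copy of a fixed smooth convex arc. This gives a smooth convex $J$-invariant curve. Parametrize it by $p:\TT\to\R^2$ so that $\det(p,p')=m$ is constant. Then $m\in[1,2]$, $p(t+\frac14)=Jp(t)$, $|p'|\lesssim1$ and $|p''|\lesssim\delta^{-1}$.

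Fix a smooth function $\chi$ equal to $0$ on $(-\infty,\frac14]$ and to $\frac14$ on $[1,\infty)$. Define
\[
T(\varrho\,p(t)):=\varrho\,p\big(t+\chi((1-\varrho)/\delta)\big),\qquad\varrho\ge0.
\]
The area element in these coordinates is $m\varrho\,d\varrho\,dt$. Hence $T$ is a compactly supported area-preserving diffeomorphism of $Q$. It commutes with $J$, equals $J$ on the \emph{bulk} $(1-4\delta)Q$, and satisfies $|DT|\lesssim\delta^{-1}$ and $|D^2T|\lesssim\delta^{-3}$.

The \emph{layers} are the rectangle $(\frac12-2\delta,\frac12)\times(-\frac12+4\delta,\frac12-4\delta)$ and its three rotations. What remains of $Q$ consists of four \emph{corners}, each a union of $O(1)$ squares of side $\delta$.

Rays through the right layer meet the flat part of the curve. In that layer we therefore have, for a constant $t_0$,
\[
T(x,y)=2x\,p\Big(t_0+\frac{y}{4mx}+\chi\Big(\frac{1-2x}{\delta}\Big)\Big),\qquad
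\partial_1T+\frac{8mx\chi'}{\delta}\,\partial_2T=2p-\frac{y}{2mx}\,p' .
\]
Let $\hat T$ be $T$ composed with the affine map from $Q$ onto a layer. The formulas above and symmetry give
\begin{equation}\label{eq:layer}
|D\hat T|\lesssim1,\qquad|D^2\hat T|\lesssim\delta^{-1}
\end{equation}
for all four layers. For the two vertical layers they also give a function $c$ of the first variable, with $\|c\|_{C^1}\lesssim1$, such that
\begin{equation}\label{eq:vertical}
\hat w:=\partial_1\hat T+c\,\partial_2\hat T\quad\text{satisfies}\quad|\hat w|\lesssim\delta,\quad|D\hat w|\lesssim1 .
\end{equation}

\emph{Step 2}. Cut $R$ into $N\ge2$ equal horizontal strips $R'$, and replace $\Psi_{R'}$ by $\Psi_{R'}\circ T$ in each strip. We choose the new cells as follows.

\emph{Bulks.} We have $|\partial_1^i\partial_2^j\Psi_{R'}|\le dN^{-j}$ for $1\le i+j\le2$, and composition with $J$ exchanges $i$ and $j$. Cut each bulk into $N$ equal horizontal strips. This gives $N^2$ cells in total, with $\tau_i\simeq\tau$, $h_i\simeq h/N^2$, $d_i\simeq d/N$ and $K_i\simeq K$. Their contributions to the two sums are $O(N^{-\gamma})Y(C)$ and $O(1)W(C)$, with absolute constants.

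In the other regions we only use $|D\Psi_{R'}|,|D^2\Psi_{R'}|\le d$, and constants may depend on $N$.

\emph{Corners.} Use $O(\delta^{-2})$ squares of side $\delta^2$. They give cells with $d_i\simeq\delta d$, $h_i\simeq\delta^2h$ and $K_i\simeq\delta^{-2}K$. The contributions are $O(\delta^\gamma)Y(C)$ and $O(\delta^{2/3})W(C)$.

\emph{Horizontal layers.} Divide both sides of each layer into $\delta^{-1}$ equal parts. By \eqref{eq:layer} we obtain $O(\delta^{-2})$ cells with $d_i\simeq\delta d$, $h_i\simeq\delta^2h$ and $K_i\simeq\delta^{-1}K$. The contributions are $O(\delta^\gamma)Y(C)$ and $O(\delta^{1/3})W(C)$.

\emph{Vertical layers.} By \eqref{eq:layer} and \eqref{eq:vertical}, Lemma \ref{lem:lam} applies with $\eta=\delta$ and an absolute constant $A$. Indeed, the relevant vector is $w=D\Psi_{R'}(\hat T)\hat w$. Each layer has area comparable to $\delta|R|$, so the contributions are $O(\delta^\gamma)Y(C)$ and $O(\delta)W(C)$.

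Choose first $N$ large and then $\delta$ small. Since $T$ is then a fixed smooth diffeomorphism, the whole procedure is an $(M,\eps)$-refinement with $M=M(N,\delta)$.
\end{proof}

\begin{proposition}\label{prop:step}
There is $M=M(\alpha)$ such that every cell $C$ has, for every $\eps$, an $(M,\eps)$-refinement with
\[
h_i\le h/2,\qquad\sum_iY(C_i)\le\tfrac12Y(C),\qquad\sum_iW(C_i)\le\tfrac12W(C)+M|C| .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:dist} with $\vartheta=1/(2C_\star)$. By (R2), this multiplies the total $Y$ by at most a constant $M_1$. Then apply Lemma \ref{lem:turn}, with $\vartheta=1/(2M_1)$, to every resulting cell.
\end{proof}

\section{Construction of the Hamiltonian}\label{sec:ham}

\subsection{Choice of parameters and recursion}
Assume \eqref{eq:test}. Since $\rho$ is nondecreasing, the numbers $b_n:=(2^{-n\gamma}/\rho(2^{-n}))^{1/2}$, $n\ge0$, are summable. Write $\langle t\rangle:=\max\{t,1/t\}$, put $\nu:=\min\{\sigma,\gamma\}/4$, and define
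\[
e(h):=\sum_{n\ge0}b_n\langle2^nh\rangle^{-\nu},\qquad\tilde\rho(h):=h^\gamma e(h)^{-2}.
\]
Then $e$ is bounded, and
\begin{equation}\label{eq:e}
e(h)\le\langle h/h'\rangle^\nu e(h'),\qquad\sum_{n\ge0}e(2^{-n})<\infty,\qquad\tilde\rho\lesssim\rho\ \text{ on }(0,1].
\end{equation}
For the last bound, keep only the term of the sum with $2^{-n}\le h<2^{1-n}$. The first bound gives
\begin{equation}\label{eq:decay}
\tilde\rho(h')\le(h'/h)^{\gamma/2}\tilde\rho(h)\qquad\text{for }h'\le h.
\end{equation}

Call a cell \emph{ready} if $Z\ge e(h)K^{2/3}$. \emph{Quartering} a cell means dividing it into four cells with parameters $(\tau/2,h/2,d/2)$. This preserves $K$ and the total $W$. It multiplies $Z$ by $2^\sigma$, and it multiplies $Z/(e(h)K^{2/3})$ by at least $2^{\sigma-\nu}>1$. Repeated quartering therefore produces ready cells. If at least one quartering is needed and we stop as soon as possible, the final cells satisfy $Z\le2e(h)K^{2/3}$, that is, $Y\le2e(h)W$.

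Given a ready cell, apply Proposition \ref{prop:step} and then quarter each new cell until it is ready. By (R2) and \eqref{eq:e}, the number of quarterings is bounded by a constant. We conclude that there is $M\ge4$ such that every ready cell has, for every $\eps$, an $(M,\eps)$-refinement into ready cells with $h_i\le h/2$ and
\begin{equation}\label{eq:rec}
\sum_iW(C_i)\le\tfrac12W(C)+M|C|,\qquad\sum_iY(C_i)\le\tfrac12Y(C)+2\sum_ie(h_i)W(C_i).
\end{equation}

Fix a ready cell $C_0=(R_0,d_0)$ of $\Psi_0$ and a number $\eps_0>0$, to be chosen below. Starting from $C_0$, we proceed recursively. If a cell $C$ satisfies $\eps_0Z(C)<\frac14$, we refine it as above with
\begin{equation}\label{eq:eps}
\eps:=\eps_0Z(C),\qquad\text{so that}\qquad\eps r=\eps_0h^{1-\sigma},
\end{equation}
and we call the new cells its children. Otherwise $C$ has no children. In either case, the part of $C$ not covered by children has area at most $M\eps_0Y(C)$.

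Let $\sC$ be the family of all cells produced, and let $\sC_n$ consist of those with $2^{-n-1}<h\le2^{-n}$. Heights at least halve in each generation, so each $\sC_n$ is finite and its cells are disjoint.

\begin{lemma}\label{lem:sums}
We have $\sup_n\sum_{C\in\sC_n}W(C)\lesssim1$ and $\sum_{C\in\sC}Y(C)\lesssim1$, uniformly in $\eps_0$.
\end{lemma}

\begin{proof}
Choose $\mu>0$ with $M^\mu\le\frac32$. Fix $n$ and put $\omega(C):=\langle2^nh\rangle^{-\mu}$. By (R2), the value of $\omega$ at a child is at most $\frac32$ times its value at the parent. By disjointness within each $\sC_j$, we have $\sum_{\sC}\omega(C)|C|\lesssim1$. Let $\Xi$ be the sum of $\omega W$ over the first $q$ generations. Then \eqref{eq:rec} gives
\[
\Xi\le W(C_0)+\tfrac34\Xi+\tfrac32M\sum_{C\in\sC}\omega(C)|C| .
\]
Thus $\Xi\lesssim1$ uniformly in $q$ and $n$, which proves the first bound. Summing the second inequality of \eqref{eq:rec} in the same way, and using \eqref{eq:e}, we get
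\[
\sum_{\sC}Y\le2Y(C_0)+4\sum_{\sC}e(h)W\lesssim1+\sum_ne(2^{-n})<\infty.\qedhere
\]
\end{proof}

We now fix $\eps_0$ so small that $M\eps_0\sum_\sC Y\le|R_0|/2$. The set $\mathcal P_\infty$ of points that lie in a cell of every generation then satisfies
\begin{equation}\label{eq:P}
|\mathcal P_\infty|\ge|R_0|/2 .
\end{equation}
From here until the end of Section \ref{sec:sard}, constants may depend on $\eps_0$.

\subsection{Passage to the limit}
Let $\Psi_n$ be the chart obtained by performing the refinements of all cells of height greater than $2^{-n}$. Thus $\Psi_{n+1}$ arises from $\Psi_n$ by refining cells of $\sC_n$. Put $H_n:=H_{\Psi_n}$ and $u_n:=\nabla^\perp H_n$.

\begin{proposition}\label{prop:limit}
The functions $H_n$ converge in $C^1$ to some $H\in C_c^{1,\alpha}(\R^2)$, and $\|H-H_n\|_{L^\infty}\le2^{1-n}$. The maps $\Psi_n^{\pm1}$ converge uniformly to mutually inverse measure-preserving homeomorphisms $\Psi^{\pm1}$, and $H\circ\Psi=\pi_2$.
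\end{proposition}

\begin{proof}
A refinement changes the Hamiltonian by at most the height of the cell. With $\ell_n:=2^{-n/(1+\alpha)}$, condition (R4) and \eqref{eq:eps} therefore give
\[
|H_{n+1}-H_n|\le2^{-n}=\ell_n^{1+\alpha},\qquad|D^2(H_{n+1}-H_n)|\lesssim2^{n\gamma}=\ell_n^{\alpha-1}.
\]
By interpolation, $|\nabla(H_{n+1}-H_n)|\lesssim\ell_n^\alpha$. Hence $H_n$ converges in $C^1$, and the limit satisfies
\[
|\nabla H(x)-\nabla H(x')|\lesssim\sum_n\min\{\ell_n^\alpha,\ell_n^{\alpha-1}|x-x'|\}\lesssim|x-x'|^\alpha .
\]

A refined cell is ready and has $Z\lesssim1$. Since $K\ge1$, it satisfies
\begin{equation}\label{eq:small}
d\le d/\tau=Zh^\sigma\lesssim h^\sigma,\qquad\tau=Kh^\gamma Z^{-2}\le\tilde\rho(h)\lesssim h^{\gamma/2}.
\end{equation}
The refinement moves the values of the chart by $O(d)$, and those of its inverse by at most $\tau+h$. So both sequences are uniformly Cauchy, and they do not change outside $R_0$ and $\Psi_0(R_0)$, respectively. The remaining assertions pass to uniform limits.
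\end{proof}

We set $u:=\nabla^\perp H$. By \eqref{eq:vel}, the flow of $u_n$ satisfies $\Phi_n(t,\Psi_n(z))=\Psi_n(z+te_1)$ on $\cA$. Outside $\cA$ it is the flow of $\nabla^\perp H_0$. Hence $\Phi_n$ converges uniformly to a flow $\Phi$ of measure-preserving homeomorphisms.

\begin{lemma}\label{lem:flow}
For $|t|\le1$ we have $\int_\cA|D\Phi_n(t,x)|^2\,dx\lesssim2^n\tilde\rho(2^{-n})$.
\end{lemma}

\begin{proof}
On $\cA$ we have $D\Phi_n(t,\Psi_n(z))=D\Psi_n(z+te_1)D\Psi_n(z)^{-1}$. Expressing the inverse by cofactors, we bound this by
\[
|\partial_1\Psi_n(z+te_1)||\partial_2\Psi_n(z)|+|\partial_2\Psi_n(z+te_1)||\partial_1\Psi_n(z)|.
\]
Since $|\partial_1\Psi_n|\le\|u_n\|_{L^\infty}\lesssim1$, it suffices to estimate $\|\partial_2\Psi_n\|_{L^2}$.

If $z$ lies in no refined cell of height greater than $2^{-n}$, then $\Psi_n=\Psi_0$ near $z$. Otherwise apply (R3) to the smallest such cell. As that cell is ready,
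\[
|\partial_2\Psi_n(z)|\le\frac{Md}{h}=\frac{MK}{Zh^\sigma}\le\frac{MK^{1/3}}{e(h)h^\sigma}.
\]
Lemma \ref{lem:sums}, \eqref{eq:e} and $\nu<\sigma$ now give
\[
\|\partial_2\Psi_n\|_{L^2}^2\lesssim1+\sum_{j<n}\frac{2^{2j\sigma}}{e(2^{-j})^2}\sum_{C\in\sC_j}W(C)\lesssim\frac{2^{2n\sigma}}{e(2^{-n})^2}=2^n\tilde\rho(2^{-n}).\qedhere
\]
\end{proof}

\section{Upper bound on the dissipation}\label{sec:diss}

The next proof merges the two energy comparisons of \cite[Section 4]{Pa26} into one. This lets us treat $\kappa$ comparable to $\|H-H_n\|_{L^\infty}$.

\begin{proposition}\label{prop:diss}
The estimate of Theorem \ref{thm:upper} holds for $u$ and $\Phi$, with $\tilde\rho$ in place of $\rho$.
\end{proposition}

\begin{proof}
Normalize $\|\nabla\theta_0\|_{L^2}^2+\|\nabla\theta_0\|_{L^\infty}^2=1$, and put $\theta^{(n)}_t:=\theta_0\circ\Phi_n(-t,\cdot)$. Outside $\cA$ the flow is smooth and independent of $n$. Lemma \ref{lem:flow} thus gives $\|\nabla\theta_t^{(n)}\|_{L^2}^2\lesssim2^n\tilde\rho(2^{-n})$ for $t\in[0,1]$. The difference $v:=\theta^\kappa-\theta^{(n)}$ vanishes initially and solves
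\[
\partial_tv+u\cdot\nabla v-\kappa\Delta v=\operatorname{div}\big(\kappa\nabla\theta^{(n)}+(H-H_n)\nabla^\perp\theta^{(n)}\big).
\]
The energy identity and Young's inequality yield
\[
\|v_t\|_{L^2}^2+\kappa\int_0^t\|\nabla v_s\|_{L^2}^2\,ds\le\Big(\kappa+\frac{\|H-H_n\|_{L^\infty}^2}{\kappa}\Big)\int_0^1\|\nabla\theta_s^{(n)}\|_{L^2}^2\,ds .
\]
For $2^{-n-1}\le\kappa\le2^{-n}$ the right-hand side is $O(\tilde\rho(\kappa))$. The triangle inequality then gives $\cD(\kappa,\theta_0)\lesssim\tilde\rho(\kappa)$.

Using the estimate at $\kappa=2^{-n-1}$ for both $n$ and $n+1$, we also get $\|\theta^{(n+1)}_t-\theta^{(n)}_t\|^2_{L^2}\lesssim\tilde\rho(2^{-n})$. By \eqref{eq:decay} we can sum these differences, which gives $\|\theta^{(n)}_t-\theta_0\circ\Phi(-t,\cdot)\|^2_{L^2}\lesssim\tilde\rho(2^{-n})$. Together with the bound on $v$, this completes the proof.
\end{proof}

\section{Failure of the weak Sard property}\label{sec:sard}

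\begin{proposition}\label{prop:sard}
The field $u$ of Section \ref{sec:ham} does not have the weak Sard property.
\end{proposition}

\begin{proof}
We argue as in \cite[Section 5]{Pa26}. A point $z\in\mathcal P_\infty$ lies in a refined cell of $\sC_n$ for infinitely many $n$. For these $n$, \eqref{eq:vel} and \eqref{eq:small} give $|u_n(\Psi_n(z))|\le d/\tau\lesssim2^{-n\sigma}$. Hence $u(\Psi(z))=0$. Moreover, $\Psi(z)$ lies on the Jordan curve $\Psi(\TT\times\{z_2\})$, on which $H$ is constant. Thus $\Psi(\mathcal P_\infty)\subset S\cap E^*$, and
\[
H_\sharp(\one_{S\cap E^*}\sL^2)\ge(\pi_2)_\sharp(\one_{\mathcal P_\infty}\sL^2).
\]
The measure on the right is absolutely continuous, and it is nonzero by \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Combine Propositions \ref{prop:limit}, \ref{prop:diss} and \ref{prop:sard} with $\tilde\rho\lesssim\rho$. The statement for $L^2$ data follows by density. Indeed, $\tilde\rho(\kappa)\to0$, and $\cD(\kappa,\cdot)^{1/2}$ is a seminorm bounded by the $L^2$ norm.
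\end{proof}

\section{Lower bound on the dissipation}\label{sec:lower}

In this section $u=\nabla^\perp H\in C_c^\alpha$ is any field without the weak Sard property. Set
\[
V(\lambda):=\int_{\{|u|\le\lambda\}}|u|\,dx,\qquad G(\kappa):=\Big(\int_0^1\|\nabla\theta_t^\kappa\|_{L^2}^2\,dt\Big)^{1/2}.
\]
Fix $\Lambda$ with $\frac\Lambda2\big(\frac{\Lambda}{2[u]_{C^\alpha}}\big)^{1/\alpha}>1$.

\begin{proposition}\label{prop:lower}
There is $\theta_0\in C_c^\infty$ such that
\[
\liminf_{\kappa\downarrow0}G(\kappa)\big(V(\Lambda\kappa^\sigma)+\kappa^{1/(3-\alpha)}\big)>0 .
\]
\end{proposition}

The proof uses two known results.

The first is the structure of level sets \cite[Theorem 2.5]{AlBiCr13}. For a.e.\ $h$, the set $H^{-1}(h)$ has finite length and $\sH^1(S\cap H^{-1}(h))=0$. Each of its connected components is a point or a Jordan curve, and each such curve has an arclength parametrization with tangent $u/|u|$ almost everywhere. By the coarea formula, we also have $\int_{H^{-1}(h)}|u|^{-1}d\sH^1<\infty$ for a.e.\ $h$. We call a level \emph{regular} if it has all these properties.

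The second is the superposition principle \cite[Theorem 8.2.1]{AmGiSa08}. A weakly continuous curve of finite nonnegative measures that solves the continuity equation with the bounded field $u$ is the family of time marginals of a measure on integral curves of $u$.

\subsection{Choice of the initial condition}
A \emph{flow box} consists of a closed square $P$ and a bounded open interval $I_P$ with the following properties, in suitably rotated and translated coordinates:
\begin{itemize}
\item $P=[-r_0,r_0]^2$, and $|u-ve_1|\le v/10$ on $2P$ for some $v>0$;
\item for $h\in I_P$, the set $H^{-1}(h)\cap2P$ is a graph over $[-2r_0,2r_0]$ contained in $\{|x_2|<r_0\}$.
\end{itemize}
We denote by $\Sigma:=\{r_0\}\times[-r_0,r_0]$ the outflow side. There is a countable family of flow boxes such that every $p\notin S$ lies in arbitrarily small members of the family with $H(p)\in I_P$.

Since the weak Sard property fails, there is a bounded Borel set $S'\subset S\cap E^*$ of positive measure that meets only regular levels and satisfies $H_\sharp(\one_{S'}\sL^2)\lesssim\sL^1$. For $x\in S'$, let $\Gamma_x$ be the component of the level set through $x$. We claim that there are open discs $U_0\subset U$ and a flow box with $2P\subset U\setminus\bar U_0$, such that $x\in U_0$, $H(x)\in I_P$, and:
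\begin{itemize}
\item[(a)] $\Gamma_x\not\subset2\bar U$ and $\int_{\Gamma_x\cap2\bar U}|u|^{-1}d\sH^1<\frac12$, where $2U$ is the concentric disc of twice the radius;
\item[(b)] some closed arc $\Gamma_x'\subset\Gamma_x\cap U$ contains $\Gamma_x\cap\bar U_0$ and ends, in the direction of the flow, on $\Sigma$.
\end{itemize}
Indeed, first take $U\ni x$ small enough for (a). Then follow $\Gamma_x$ inside $U$, from a point slightly before $x$ to a noncritical point after $x$, and place a small flow box there. Finally take $U_0$ small.

All these objects can be chosen from countable families. So one choice works for all $x$ in a set $X\subset S'$ of positive outer measure. Let $\hat X\subset S'\cap U_0\cap H^{-1}(I_P)$ be a Borel hull of $X$. Then every subset of $\hat X$ of positive measure meets $X$. Write
\[
H_\sharp(\one_{\hat X}\sL^2)=m\,\sL^1,\qquad\cJ:=\{m>0\}\cap I_P,
\]
where $m$ is a bounded Borel function.

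Choose $\theta_0\in C_c^\infty$ with $0\le\theta_0\le1$, vanishing on $2U$ and positive on $\operatorname{supp}u\setminus2\bar U$. Suppose that Proposition \ref{prop:lower} fails for this datum. Then, along a sequence $\kappa\to0$,
\begin{equation}\label{eq:contra}
G(\kappa)V(\Lambda\kappa^\sigma)\to0,\qquad G(\kappa)\kappa^{1/(3-\alpha)}\to0 .
\end{equation}
All limits below are taken along this sequence. We have $0\le\theta^\kappa\le1$. After passing to a subsequence, $\theta^\kappa_t\rightharpoonup\theta_t$ weakly-$*$ for every $t\in[0,1]$, where $\theta$ is a weakly continuous solution of the transport equation.

The function $\varphi_t^\kappa:=\int_0^t\theta_s^\kappa\,ds$ satisfies
\begin{equation}\label{eq:phi}
u\cdot\nabla\varphi_t^\kappa-\kappa\Delta\varphi_t^\kappa=\theta_0-\theta_t^\kappa,\qquad\|\nabla\varphi_t^\kappa\|_{L^2}\le G(\kappa).
\end{equation}
By elliptic regularity it belongs to $W^{2,p}_{\rm loc}$ for every $p<\infty$, and so it is $C^1$.

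\subsection{The scalar does not move on the critical set}

\begin{lemma}\label{lem:frozen}
For every $t\in[0,1]$ we have $\theta_t=\theta_0$ a.e.\ on $S$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Put $\lambda:=\Lambda\kappa^\sigma$, $r:=\kappa G(\kappa)/\eps$ and $Q_x:=x+[0,r]^2$. The energy identity gives $\kappa G(\kappa)\lesssim\sqrt\kappa$, so $r\to0$. By Fubini's theorem and Chebyshev's inequality,
\begin{equation}\label{eq:flux}
\int_{\partial Q_x}|u|\one_{\{|u|\le\lambda\}}\,d\sH^1\le\kappa
\end{equation}
for all $x$ outside a set of measure at most $4rV(\lambda)/\kappa$. This measure tends to zero by \eqref{eq:contra}.

If $x\in S$ satisfies \eqref{eq:flux}, then $|u|\le\lambda$ on all of $\partial Q_x$. Otherwise, since $u(x)=0$, there would be an arc of $\partial Q_x$ on which $|u|$ passes from $\lambda/2$ to $\lambda$ while staying between these values. Its length would be at least $(\lambda/(2[u]_{C^\alpha}))^{1/\alpha}$, and by the choice of $\Lambda$ this contradicts \eqref{eq:flux}.

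For such $x$, integrate \eqref{eq:phi} over $Q_x$. Writing $\varphi:=\varphi_t^\kappa$ and using $\int_{\partial Q_x}u\cdot n=0$, we get
\[
\Big|\int_{Q_x}(\theta_0-\theta_t^\kappa)\Big|=\Big|\int_{\partial Q_x}\big((\varphi-\varphi(x))\,u\cdot n-\kappa\,\partial_n\varphi\big)\Big|\le2\kappa\int_{\partial Q_x}|\nabla\varphi| .
\]
Hence, for every bounded measurable $E\subset S$,
\[
\Big|\int_E\frac1{r^2}\int_{Q_x}(\theta_0-\theta_t^\kappa)\,dy\,dx\Big|\le o(1)+\frac{8\kappa}{r}|E|^{1/2}G(\kappa)=o(1)+8\eps|E|^{1/2}.
\]
The left-hand side converges to $|\int_E(\theta_0-\theta_t)|$, and $\eps$ is arbitrary.
\end{proof}

\subsection{No mass passes through the critical set}
Write $\varphi^\kappa:=\varphi_1^\kappa$ and $\varphi:=\int_0^1\theta_t\,dt$. Since $\theta_0=0$ on $2U$, equation \eqref{eq:phi} and Lemma \ref{lem:frozen} give
\begin{equation}\label{eq:sub}
\varphi^\kappa\ge0,\qquad u\cdot\nabla\varphi^\kappa-\kappa\Delta\varphi^\kappa\le0\ \text{ in }2U,\qquad\|\varphi^\kappa\|_{L^1(\hat X)}\to0 .
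\end{equation}

\begin{lemma}\label{lem:barrier}
We have $\varphi=0$ a.e.\ on $P\cap H^{-1}(\cJ)$.
\end{lemma}

\begin{proof}
Fix $\delta,\eps\in(0,1)$, and put $\ell:=\kappa^{1/(3-\alpha)}$ and $k:=\eps\ell^2$. By \eqref{eq:contra}, $\ell G(\kappa)\to0$. Implicit constants do not depend on $\kappa$, $\delta$ or $\eps$, while the terms $o(1)$ may depend on $\delta$ and $\eps$.

\emph{Step 1: cuts on which $\varphi^\kappa$ is small}. Consider a square grid of side $\ell$. Two points $x,y\in\hat X$ in the same square are \emph{linked} if $\varphi^\kappa<\delta$ on the segment $[x,y]$. If they are not linked, then $\varphi^\kappa(x)+\int_{[x,y]}|\nabla\varphi^\kappa|\ge\delta$. Therefore the unlinked pairs lying in a common square have total measure at most a constant times
\[
\delta^{-1}\ell^2\big(\|\varphi^\kappa\|_{L^1(\hat X)}+\ell G(\kappa)\big)=o(\ell^2).
\]
Call $x\in\hat X$ \emph{good} if it is linked to a set of positive measure in $\{H>H(x)+2k\}$ and to a set of positive measure in $\{H<H(x)-2k\}$.

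In one grid square, consider the points $x\in\hat X$ for which the part of $\hat X$ in that square with $H>H(x)+2k$ has measure at most $\eps\ell^2$. These points have measure at most $\eps\ell^2+2k\|m\|_{L^\infty}\lesssim\eps\ell^2$. The same holds for the opposite inequality, and $O(\ell^{-2})$ squares meet $\hat X$. Any other point that is not good has unlinked partners of measure at least $\eps\ell^2$. So the points that are not good have measure $O(\eps)+o(1)$.

Choose a maximal $k$-separated set of levels $h_j=H(x_j)$, with $x_j\in X$ good, and put $\cJ_\kappa:=\bigcup_j[h_j-k,h_j+k]$. The good points outside $H^{-1}(\cJ_\kappa)$ do not meet $X$, so they form a null set. Hence
\begin{equation}\label{eq:cover}
\int_{\cJ\setminus\cJ_\kappa}m\le O(\eps)+o(1).
\end{equation}
Each $x_j$ is linked to points $y_j^\pm\in X$ with $\pm(H(y_j^\pm)-h_j)>2k$. Let $F_j:=[y_j^-,x_j]\cup[x_j,y_j^+]$ and $F:=\bigcup_jF_j$. Then $F$ is a compact subset of $U_0$, on which $\varphi^\kappa<\delta$ and $|u|\lesssim\ell^\alpha$.

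\emph{Step 2: a test function supported between the cuts and $\Sigma$}. Form a closed loop in $U$ as follows. Follow $F_j$ from $y_j^-$ to $y_j^+$, then $\Gamma'_{y_j^+}$ to $\Sigma$, then $\Sigma$ to the level $H(y_j^-)$, and finally $\Gamma'_{y_j^-}$ back to $y_j^-$. Let $n_j$ be the indicator of the set where its winding number is nonzero. Then $n_j=0$ outside $U$. In the band $\{H(y_j^-)<H<H(y_j^+)\}$, the function $n_j$ is locally constant away from $F_j\cup\Sigma$.

Inside $2P$, the segment $\Sigma$ divides this band into two connected pieces. By (a) and (b), the arc $\Gamma_{x_j}\setminus\Gamma'_{x_j}$ avoids the loop and joins the piece $\{x_1>r_0\}$ to the complement of $U$. So the winding number is zero on that piece. It is $\pm1$ on the other piece, because the loop runs once along the segment that separates them.

Let $\zeta_j:\R\to[0,1]$ be $k^{-1}$-Lipschitz, equal to $1$ on $[h_j-k,h_j+k]$ and supported in $[h_j-2k,h_j+2k]$. Then $f:=\sum_j\zeta_j$ is supported in $I_P$ and satisfies $\one_{\cJ_\kappa}\le f\le5$. We have shown that $\sum_j\zeta_j(H)n_j=f(H)\one_{\{x_1<r_0\}}$ in $2P$.

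Fix a smooth function $w=w(x_1)$ that equals $1$ for $x_1\le-r_0$, vanishes for $x_1\ge r_0$, and has $w'<0$ in between. Define
\[
\psi:=f(H)\,w\ \text{ in }P,\qquad\psi:=\sum_j\zeta_j(H)\,n_j\ \text{ outside }P.
\]
Then $\psi=f(H)w$ on all of $2P$, $0\le\psi\le5$, and $\psi$ is supported in $\bar U$. Away from $F$ it is locally Lipschitz, with
\begin{equation}\label{eq:psi}
|\nabla\psi|\lesssim1+|u|/k,\qquad u\cdot\nabla\psi=-\one_Pf(H)|w'|u_1 .
\end{equation}

\emph{Step 3: smoothing where the flow is fast}. Take a Whitney covering of $\{u\ne0\}$ by balls $B_i=B(p_i,r_i)$ with bounded overlap, where $r_i=cv_i^{1/\alpha}$ and $v_i:=|u(p_i)|$. Let $\chi_i\in C_c^\infty(B_i)$ be a partition of unity with $|\nabla\chi_i|\lesssim r_i^{-1}$. We fix $c$ so small that $|u-u(p_i)|\le v_i/10$ on $4B_i$, and that all $r_i$ are much smaller than $r_0$.

Call $i$ \emph{fast} if $v_i\ge C_1\ell^\alpha$. Here $C_1$ is a constant so large that $4B_i\cap F=\emptyset$ for every fast $i$. There are finitely many fast indices, and they satisfy $r_i\gtrsim\ell$. From now on all sums run over fast indices.

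On a fast ball $B_i$ we can write $\psi=w_if_i(H)$, with $f_i:\R\to[0,5]$ Borel. If $4B_i$ meets $P$, take $w_i:=w$ and $f_i:=f$. Otherwise take $w_i:=1$. In that case any two points of $B_i$ on the same level are joined by a level arc in $4B_i$, along which $\psi$ is constant. This defines $f_i$ on $H(B_i)$, and we extend it by zero.

Let $\tilde f_i$ be a mollification of $f_i$ at scale $k_i:=(\kappa v_ir_i)^{1/2}$. Then $|\tilde f_i'|\lesssim k_i^{-1}$, and $\tilde f_i-f_i=N_i'$ for a Lipschitz function $N_i$ with $|N_i|\lesssim k_i$. Since $\kappa=\ell^{3-\alpha}$,
\begin{equation}\label{eq:ki}
\frac{\kappa v_i}{k_i}=\frac{k_i}{r_i}\lesssim(\kappa r_i^{\alpha-1})^{1/2}\lesssim\ell .
\end{equation}
Define
\[
\tilde\psi:=\Big(1-\sum_i\chi_i\Big)\psi+\sum_i\chi_iw_i\tilde f_i(H).
\]
This function is nonnegative, compactly supported in $2U$, and locally Lipschitz away from $F$. Wherever $\sum_i\chi_i\ne1$ we have $|u|\lesssim\ell^\alpha$. Hence \eqref{eq:psi} and \eqref{eq:ki} give, away from $F$,
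\begin{gather*}
\kappa|\nabla\tilde\psi|\lesssim\kappa\ell^\alpha/k+\kappa/\ell+\ell\lesssim\ell/\eps,\\
u\cdot\nabla\tilde\psi=-\one_Pf(H)|w'|u_1+\sum_i\nabla^\perp\big(N_i(H)\big)\cdot\nabla(\chi_iw_i).
\end{gather*}

\emph{Step 4: conclusion}. By \eqref{eq:sub} and convexity, $g:=(\varphi^\kappa-\delta)_+$ satisfies $u\cdot\nabla g-\kappa\Delta g\le0$ weakly in $2U$. Since $g$ vanishes near $F$, we may test this inequality with $\tilde\psi$. Integrating by parts in the terms that contain $N_i$, and using \eqref{eq:ki}, we obtain
\[
\int_Pg\,f(H)|w'|u_1\le\kappa\int|\nabla g||\nabla\tilde\psi|+\sum_i\int|N_i(H)||\nabla g||\nabla(\chi_iw_i)|\lesssim\frac{\ell G(\kappa)}{\eps}\to0 .
\]
By \eqref{eq:cover}, we have $|\cJ\setminus\cJ_\kappa|\le|\{0<m<\sqrt\eps\}|+O(\sqrt\eps)+o(1)$. Moreover, $|P\cap H^{-1}(B)|\lesssim|B|$ for every Borel set $B$. We now use $f\ge\one_{\cJ_\kappa}$ and $g\ge\varphi^\kappa-\delta$, and let first $\kappa\to0$ and then $\eps,\delta\to0$. This gives $\int_{P\cap H^{-1}(\cJ)}\varphi\,|w'|u_1=0$. The lemma follows, since $\varphi\ge0$ and $|w'|u_1>0$ in the interior of $P$.
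\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By Lemma \ref{lem:frozen}, $\theta_t\one_S$ is a stationary solution of the continuity equation. Hence $\theta_t\one_{\R^2\setminus S}$ is also a solution, and it is nonnegative and compactly supported. Apply the superposition principle to it. By Lemma \ref{lem:barrier}, almost every integral curve in the superposition spends zero time in
\[
\mathcal N:=S\cup\big(P\cap H^{-1}(\cJ)\big).
\]
So for a.e.\ $y\in\{\theta_0>0\}\setminus S$ there is an integral curve $\xi:[0,1]\to\R^2$ that starts at $y$ and spends zero time in $\mathcal N$. By the coarea formula, for a.e.\ $h$ this holds for $\sH^1$-a.e.\ $y\in H^{-1}(h)\cap\{\theta_0>0\}$. Almost every point of $\hat X$ has a level in $\cJ$ with this property. We can therefore choose such a point $x$ in $X$.

Follow $\Gamma_x$ backwards from $\Sigma$ until it leaves $2\bar U$. By (a), we find a set of positive length of points $y\in\Gamma_x\setminus2\bar U$ for which the integral of $|u|^{-1}$ along the forward arc from $y$ to $\Sigma$ is less than $1$. At these points $\theta_0>0$. Choose one of them that admits a curve $\xi$ as above.

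Since $H\in C^1$ is constant along $\xi$, this curve stays in $\Gamma_x$. Parametrize $\Gamma_x$ periodically by the primitive of $|u|^{-1}$ with respect to arclength, and let $s(t)$ be a continuous lift of the parameter of $\xi(t)$. On the relatively open set $O:=\{t:\xi(t)\notin S\}$, which has full measure, we have $s'=1$. The set $s([0,1]\setminus O)$ is null, because $\sH^1(\Gamma_x\cap S)=0$.

It follows that $s$ is nondecreasing. Indeed, suppose that $t_1<t_2$ and $s(t_1)>s(t_2)$, and choose an intermediate value outside $s([0,1]\setminus O)$. At the last time in $[t_1,t_2]$ at which this value is attained we would have $s'\le0$, which is impossible.

Hence $s(1)-s(0)\ge\int_0^1s'=1$. So $\xi$ crosses $P$ at the level $H(x)\in\cJ$, and it spends positive time in $\mathcal N$. This contradiction shows that \eqref{eq:contra} cannot hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
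By Proposition \ref{prop:lower}, for small $\kappa$ we have
\[
\Big(\frac{\kappa^\gamma}{\cD(\kappa,\theta_0)}\Big)^{1/2}=\frac{1}{\kappa^\sigma G(\kappa)}\lesssim\frac{V(\Lambda\kappa^\sigma)}{\Lambda\kappa^\sigma}+\kappa^{\frac1{3-\alpha}-\sigma}.
\]
The last exponent equals $\frac{(1-\alpha)^2}{(3-\alpha)(1+\alpha)}$, which is positive. As for the other term, $V(\lambda)/\lambda\le|\{0<|u|\le\lambda\}|\to0$ as $\lambda\to0$, and Fubini's theorem gives
\[
\int_0^\infty\frac{V(\lambda)}{\lambda}\frac{d\lambda}{\lambda}=|\{u\ne0\}|<\infty .
\]
The substitution $\lambda=\Lambda\kappa^\sigma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:test} is sufficient by Theorem \ref{thm:upper}. Conversely, suppose that $\cD(\kappa,\theta_0)=O(\rho(\kappa))$ for the datum given by Theorem \ref{thm:lower}. Then the integral in \eqref{eq:test} converges near zero. It converges away from zero because $\rho$ is positive and nondecreasing.
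\end{proof}

\end{document}
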